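# Recognizing Robinsonian matrices in two sweeps and linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Seminaroti showed that $n-1$ sweeps of Similarity-First Search (SFS) recognize a nonnegative $n\times n$ Robinsonian matrix with $m$ nonzero entries, in time $O(n^2+nm\log n)$. They asked whether some variant of SFS needs only a constant number of sweeps. We give a tie-breaking rule with which two sweeps suffice, and implement it in time $O(n+m)$. In the same time we compute the PQ-tree of all Robinson orderings, or a weighted asteroidal triple certifying that there is none. We also treat circular seriation and sparse matrices with entries of both signs.

## 1. Introduction

Let $A$ be a real symmetric matrix indexed by a set $V$ of $n$ vertices. The diagonal is ignored, and $m$ is the number of nonzero off-diagonal entries. An ordering $\pi$ of $V$ is a *Robinson ordering* if
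$$A_{xz}\le \min\{A_{xy},A_{yz}\}\qquad\text{whenever }x<_\pi y<_\pi z .$$
The matrix is *Robinsonian* if such an ordering exists.

SFS [11] visits the vertices one at a time. After $v_1,\dots,v_k$ have been visited, each unvisited vertex $x$ has the *label* $(A_{v_1x},\dots,A_{v_kx})$. The next vertex is chosen from the *slice*, the set of unvisited vertices with lexicographically largest label. The variant $\mathrm{SFS}_+$ chooses the vertex of the slice that came last in the previous sweep.

A path $u_0,\dots,u_k$ in $V\setminus\{z\}$ *avoids* $z$ if $A_{u_{i-1}u_i}>\min\{A_{u_{i-1}z},A_{u_iz}\}$ for all $i$. A *weighted asteroidal triple* consists of three vertices, any two of which are joined by a path avoiding the third. A matrix is Robinsonian if and only if it has no such triple [12].

### Previous results

The main theorem of [11] is that $n-1$ sweeps (one of SFS, the rest of $\mathrm{SFS}_+$) find a Robinson ordering if one exists. Examples due to Tanigawa show that this algorithm can need all $n-1$ sweeps. Section 7 of [11] asks whether another variant of SFS achieves a constant number.

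The table lists the best previous bounds known to us, for nonnegative matrices.

| Problem | Previous bounds | This paper |
|---|---|---|
| Number of SFS sweeps | $n-1$, in time $O(n^2+nm\log n)$ [11] | $2$, in time $O(n+m)$ |
| Recognition by any method | $O(n^2)$ [16, 5]; $O(d(n+m))$ [10] | $O(n+m)$ |
| PQ-tree of all Robinson orderings | $O(n^2)$ [16, 6]; $O(d(n+m))$ [10] | $O(n+m)$ |
| Finding a weighted asteroidal triple | $O(n^3)$ [12] | $O(n+m)$ |
| Circular seriation | $O(n^3)$; $O(n^2)$ in the strict case (see [1, 4]) | $O(n+m)$ |

Here $d$ is a recursion depth, bounded by the number of distinct nonzero entries. The sparse case is also discussed in [8]. The last two rows are improvements even for dense matrices.

### New results

The input is given by unsorted weighted adjacency lists. Our algorithms are deterministic, run on a RAM, and use the entries only through comparisons.

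A vertex $w\notin M$ *splits* a set $M$ if $A_{wx}$ is not constant over $x\in M$. Given an ordering $\sigma$, we break ties in SFS as follows.

> **Rule (∗).** Let $M$ be the slice. While some $w\notin M$ splits $M$, replace $M$ by the set of $x\in M$ that minimize $A_{wx}$. Then visit the $\sigma$-last vertex of $M$.

**Theorem A.** Let $\sigma$ be any SFS ordering of $A$, and let $\tau$ be an SFS ordering obtained with rule (∗). Then $A$ is Robinsonian if and only if $\tau$ is a Robinson ordering.

Unlike the rule of $\mathrm{SFS}_+$, rule (∗) reads matrix entries. Its total cost is nevertheless linear.

**Theorem B.** For nonnegative $A$, the two-sweep algorithm can be implemented to find a Robinson ordering, or report that none exists, in time $O(n+m)$.

A *ball* with centre $v$ is a set $B(v,t)=\{v\}\cup\{u\ne v:A_{vu}\ge t\}$, where $t\in\mathbb R$. Directly from the definition, an ordering is Robinson if and only if every ball is an interval of it [14]. There can be $\Theta(n^2)$ distinct balls, of total size $\Theta(n^3)$.

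**Theorem C.** For nonnegative $A$, the following can be computed in time $O(n+m)$:

1. a family $\mathcal F$ of at most $7n$ balls, of total size $O(n+m)$, such that an ordering is Robinson if and only if all members of $\mathcal F$ are intervals of it;
2. the PQ-tree of all Robinson orderings, if $A$ is Robinsonian;
3. a weighted asteroidal triple with its three paths, if $A$ is not Robinsonian.

*Circular seriation* asks for a cyclic order in which every ball is an arc. This is the quasi-circular Robinson property of [4].

**Theorem D.** For nonnegative $A$, one can find such a cyclic order, or report that none exists, in time $O(n+m)$.

Adding a constant to all entries changes none of these problems. Hence Theorems B–D give $O(n^2)$ bounds for all symmetric matrices. Such a shift can destroy sparsity, so we treat signed matrices separately.

**Theorem E.** If the entries have arbitrary signs, one can find a Robinson ordering, or report that none exists, in time $O(m+n\log n)$. Finding an ordering requires $\Omega(n\log n)$ comparisons in the worst case, even when $m=2(n-1)$.

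This improves the bound $O(n^2+nm'\log n)$ of [11], where $m'$ counts the entries below the maximum, to $O(m'+n\log n)$.

**Ideas from earlier work.** Using a previous lexicographic search to choose a vertex inside a module comes from the transitive orientation algorithm of Habib, McConnell, Paul and Viennot [9]. Partition refinement into modules is applied to Robinson matrices in [5]. Repeated passage to minimizers appears in [12], where it finds critical elements. Breadth-first layers of unit interval graphs are used in [7]. Lemma 1 collects known facts (see [11, 12]). Lemma 2 is due to [11], and we give a short independent proof.

## 2. Two sweeps suffice

A *module* is a nonempty set that no outside vertex splits. An *anchor* is an end vertex of a Robinson ordering. The reverse of a Robinson ordering is Robinson, so an anchor can be placed at either end. We write $A[M]$ for the principal submatrix on $M$, and $\pi|M$ for the restricted ordering.

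**Lemma 1.** Let $M$ be a module.

(a) If $\sigma$ is an SFS ordering of $A$, then $\sigma|M$ is an SFS ordering of $A[M]$.

(b) If $M$ is an interval of a Robinson ordering $\pi$, then replacing $\pi|M$ by any Robinson ordering of $A[M]$ gives a Robinson ordering of $A$.

*Proof.* (a) The labels of unvisited vertices of $M$ agree in all coordinates indexed outside $M$. Deleting those coordinates does not affect comparisons between them.

(b) Only triples consisting of $x,y\in M$ and $w\notin M$ need checking. Since $A_{wx}=A_{wy}$, the condition is $A_{wx}\le A_{xy}$, whichever of $x,y$ comes first. ∎

**Lemma 2.** If $A$ is Robinsonian, the last vertex of any SFS ordering is an anchor.

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Let the SFS ordering be $v_1,\dots,v_n=z$, and fix a Robinson ordering $\pi$. Let $k\ge1$ be the first time at which all unvisited vertices have the same label. Then $k\le n-1$, and $M=\{v_{k+1},\dots,v_n\}$ is a module. By Lemma 1(a) and induction, $A[M]$ has a Robinson ordering $\rho$ ending in $z$.

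We first show that $I=V\setminus M$ is an interval of $\pi$. Let $C_j$ be the set of unvisited vertices with smallest label at time $j$, so that $C_k=M$. The set $V\setminus C_1$ is a ball centred at $v_1$, hence an interval. For $1\le j<k$ the labels are not all equal, so $u=v_{j+1}\notin C_j$. With $\mu=\min_{x\in C_j}A_{ux}$, we have
$$V\setminus C_{j+1}=(V\setminus C_j)\ \cup\ \bigl(\{u\}\cup\{x\neq u:A_{ux}>\mu\}\bigr).$$
Inductively this is a union of two intervals containing $u$, hence an interval.

Write $\pi=(X,I,Y)$, so $M=X\cup Y$. Reversing $\pi$ if necessary, assume $z\in Y$. If $X=\emptyset$, Lemma 1(b) finishes the proof. Otherwise, for $x\in X$, $y\in Y$ and $u<_\pi u'$ in $I$,
$$A_{ux}\ge A_{u'x}=A_{u'y}\ge A_{uy}=A_{ux}.$$
So all entries between $I$ and $M$ equal one constant $c$. Since $\pi$ is Robinson, the entries inside each of $X,I,Y$ are at least $c$, and those between $X$ and $Y$ are at most $c$.

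We claim that $(\rho|X,\ \pi|I,\ \rho|Y)$, which ends in $z$, is Robinson. Triples inside one block are Robinson. The bounds involving $c$ settle all other triples meeting $I$. They also reduce the remaining triples to the inequality
$$A_{xy'}\le A_{x'y}\qquad(x\le_\rho x'\text{ in }X,\quad y\le_\rho y'\text{ in }Y).$$
If $x'<_\rho y$, this holds because $\rho$ is Robinson. Otherwise $y<_\rho x'<_\rho z$, and so $A_{x'y}\ge A_{yz}\ge c\ge A_{xy'}$. ∎

Lemmas 1 and 2 together give the following.

**Corollary 3.** Let $\sigma$ be an SFS ordering, and let $M$ be a module that is an interval of a Robinson ordering. Then $M$ can be rearranged so that its $\sigma$-last vertex comes first in $M$ and the ordering remains Robinson.

**Proof of Theorem A.** Suppose $A$ is Robinsonian. We show by induction that the sequence $P$ of vertices visited by the second sweep is a prefix of some Robinson ordering $\pi$. This holds when $P$ is empty.

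For each $p\in P$, row $p$ is nonincreasing along $\pi|(V\setminus P)$. Hence the slice is an initial segment of $\pi|(V\setminus P)$.

Suppose the current set $M$ in rule (∗) is such an initial segment, and $w$ splits $M$. All vertices of $M$ have the same label, so $w\notin P$. Thus $w$ comes after $M$ in $\pi$, and row $w$ is nondecreasing along $M$. Its minimizers again form an initial segment.

The final set $M$ is therefore a module and an interval immediately following $P$. By Corollary 3, $P$ followed by the chosen vertex is a prefix of a Robinson ordering. This completes the induction. The converse implication is trivial. ∎

## 3. Linear time

In Sections 3–5, $A$ is nonnegative. Its *support graph* $G$ has an edge $uv$ when $A_{uv}>0$. Each closed neighbourhood $N[v]$ is a ball.

### 3.1 Windows

Choose a root in each component of $G$, and divide the component into layers by distance from its root. List all layers as $L_0,L_1,\dots$, component by component and by increasing distance. Define the *windows*
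$$W_i=L_{i-1}\cup L_i\cup L_{i+1},$$
where missing layers are empty. Then $N[v]\subseteq W_i$ for $v\in L_i$.

**Lemma 4.** Suppose some cyclic order of $V$ makes every $N[v]$ an arc. (This holds if $A$ is Robinsonian.) Then, for any choice of roots,
$$\sum_i|L_i|^2\le 2(n+m).\tag{1}$$

*Proof.* The set of vertices within a given distance of a root is an arc. This follows by induction on the distance, because the union of two intersecting arcs is an arc (possibly all of $V$).

Suppose $L_i$ contains three vertices, and let $D$ be the arc formed by the earlier layers of its component. Name the three vertices $x,y,z$ in their order along the complementary arc. The arc $N[y]$ meets $D$, so it contains $x$ or $z$.

Thus the complement of $G[L_i]$ is triangle-free. By Mantel's theorem it has at most $|L_i|^2/4$ edges. So $A[L_i]$ has at least $|L_i|^2/2-|L_i|$ nonzero off-diagonal entries. Summing over $i$ gives (1). ∎

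Breadth-first search computes the layers and tests (1) in linear time. If (1) fails, $A$ is not Robinsonian. If it holds, then
$$\sum_i|W_i|\le3n,\qquad \sum_i|W_i|^2\le 9\sum_i|L_i|^2\le18(n+m).\tag{2}$$
We can then store every $A[W_i]$ as a dense table, and spend $O(|W_i|^2)$ time on each window, within total time $O(n+m)$.

### 3.2 Proof of Theorem B

Robinson orderings restrict to components, and Robinson orderings of the components can be concatenated. We therefore run the algorithm on each component separately, and assume that $G$ is connected.

**First sweep.** Choose any starting vertex, compute the layers rooted there, and reject if (1) fails.

SFS visits these layers in order. Indeed, once $L_0,\dots,L_{i-1}$ have been visited, each unvisited vertex of $L_i$ has a positive label coordinate indexed by those layers. For vertices in later layers all those coordinates are zero.

While visiting $L_i$, we keep its unvisited vertices partitioned into classes of equal label, in decreasing order. Only coordinates indexed by $L_{i-1}\cup L_i$ can be nonzero, and we process these in visiting order. To process the coordinate $u$, scan each class and repeatedly split off the maximizers of row $u$. This costs $O(|L_i|)$, plus $O(|L_i|)$ per split. There are fewer than $|L_i|$ splits in the whole layer, so the layer costs $O(|W_i|^2)$. Call the resulting ordering $\sigma$.

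**Second sweep.** Rule (∗) begins with the last vertex $a$ of $\sigma$. Compute new layers rooted at $a$, and reject if (1) fails.

To avoid repeating work, we remember the splits found by the rule. Visit $a$, and maintain an ordered partition of the unvisited vertices, initially $(L_1,L_2,\dots)$. Repeat the following, where $C$ is the first class.

- **Split.** If some $w\notin C$ splits $C$, replace $C$ by $(C',C\setminus C')$. Here $C'$ consists of the maximizers of row $w$ on $C$ if $w$ is visited, and of the minimizers otherwise.
- **Visit.** If no vertex splits $C$, visit the $\sigma$-last vertex of $C$ and remove it from $C$. Discard $C$ if it becomes empty.

We claim that, for Robinsonian $A$, this makes exactly the choices of rule (∗). We maintain two invariants:

- (I1) Some Robinson ordering $\pi$ lists the visited vertices in visiting order, followed by the classes in order.
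- (I2) Every module of $A$ consisting of unvisited vertices lies in a single class.

Initially, Lemma 2 gives a Robinson ordering starting at $a$. Each set $L_0\cup\dots\cup L_i$ is an interval of it, by the same induction as in Lemma 4. These intervals contain $a$, so (I1) holds. For (I2), let $M$ be a module with $a\notin M$, and let $L_i$ be the first layer meeting $M$. Some vertex of $L_{i-1}$ is adjacent to a vertex of $M$, hence to all of $M$. So $M\subseteq L_i$.

A split preserves (I1), with the same $\pi$, because row $w$ is monotone along $C$ in the appropriate direction. It preserves (I2) because $w$ lies outside every module contained in $C$.

At a visit, $C$ is a module containing the $\pi$-first unvisited vertex $x$. By the proof of Theorem A, every set $M$ arising in rule (∗) contains $x$. The slice contains $C$, because all vertices of $C$ have the same label. Each shrinking step retains $C$, because it retains $x$ and its splitter is constant on $C$. The final module $M$ thus contains $C$, and equals $C$ by (I2). So both procedures choose the same vertex. Corollary 3 restores (I1), and (I2) clearly persists. This proves the claim.

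**Cost of the second sweep.** Each class $C\subseteq L_i$ stores a list $U(C)\subseteq W_i\setminus C$ that includes all its splitters. Initially $U(L_i)=W_i\setminus L_i$. For the first class $C$, we test the members of $U(C)$ one at a time, each in time $O(|C|)$, and update as follows.

- If $w$ does not split $C$, delete $w$ from $U(C)$.
- If $w$ splits $C$, give each part a copy of $U(C)$ together with the vertices of the other part.
- If the list is empty, perform a visit and add the visited vertex to the list.

A vertex deleted from $U(C)$ never returns to the list of $C$ or of a subclass, because only members of $C$ are added later. So unsuccessful tests cost $O(1)$ per pair in $W_i\times L_i$. There are at most $|L_i|$ splits and $|L_i|$ visits in layer $i$, each costing $O(|W_i|)$. By (2), the total is $O(n+m)$, whether or not $A$ is Robinsonian.

**Verification.** The output $\tau$ lists the layers in order, so each $W_i$ is an interval of $\tau$. For $v\in L_i$, row $v$ vanishes outside $W_i$. It therefore suffices to check, within $W_i$, that the row is nonincreasing in both directions away from $v$. By (2) this takes time $O(n+m)$. We accept exactly when the check succeeds, which is correct by Theorem A. ∎

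## 4. All orderings and certificates

### 4.1 PQ-trees

A *PQ-tree* $T$ on a set $W$ is a rooted ordered tree with leaf set $W$. Each internal node is a P-node with at least two children or a Q-node with at least three. The set $\Pi(T)$ consists of the leaf orderings obtainable by permuting the children of P-nodes and reversing the children of Q-nodes. We identify a node with its set of leaves.

We use the following results of Booth and Lueker [3].

- (BL1) Given $T$ and $B\subseteq W$, in time $O(|W|)$ one can compute a PQ-tree for the orderings in $\Pi(T)$ that make $B$ an interval, or report that there are none.
- (BL2) Given a family of subsets of $W$, in time linear in $|W|$ plus its total size one can compute a PQ-tree for the orderings that make all members intervals, or report that there are none. In the same time one can find a cyclic order that makes all members arcs, if one exists.

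Let $\mathcal I(T)$ be the family of sets of size at least two that are intervals in every ordering of $\Pi(T)$. It consists of the internal nodes and the unions of at least two consecutive children of a Q-node. To see this, take $B\in\mathcal I(T)$ and the smallest node containing $B$. If $B$ met a child without containing it, reversing the leaf order of that child would break $B$. So $B$ is a union of children. These must be consecutive at a Q-node, and must be all the children at a P-node.

Two sets *overlap* if they intersect and neither contains the other. A family is *laminar* if no two members overlap.

**Lemma 5.** If $T_0,\dots,T_k$ are PQ-trees on $s\ge2$ leaves with $\Pi(T_0)\supsetneq\dots\supsetneq\Pi(T_k)$, then $k\le2s-4$.

*Proof.* Number the leaves according to an ordering in $\Pi(T_k)$. For a tree $T$ in the chain, define:

- $\alpha(T)$, the largest size of a laminar subfamily of $\mathcal I(T)$;
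- $\beta(T)$, the number of leaves $b$ for which $\mathcal I(T)$ contains intervals $[a,c]$ and $[b,d]$ with $a<b\le c<d$.

The families $\mathcal I(T_j)$ grow with $j$, so both quantities are nondecreasing. Also $1\le\alpha\le s-1$ and $0\le\beta\le s-2$. It suffices to show that $\alpha+\beta$ increases at every step.

Two members of $\mathcal I(T)$ can overlap only if both are proper unions of consecutive children of the same Q-node. Every such union overlaps another one. So the internal nodes are exactly the members that overlap no other member.

The leaves counted by $\beta$ are the first leaves of those children of Q-nodes that are neither first nor last. These leaves are distinct, since the Q-node is the lowest common ancestor of $b-1$ and $b$. A Q-node with $d_Q$ children thus contributes $d_Q-2$ to $\beta$. It also contributes $d_Q-2$ proper unions to a largest laminar subfamily. Hence
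$$\beta(T)=\sum_Q(d_Q-2),\qquad \alpha(T)-\beta(T)=\text{number of internal nodes of }T.\tag{3}$$

Suppose consecutive trees $T,T'$ have the same $\alpha$ and the same $\beta$. Every internal node of $T'$ belongs to $\mathcal I(T)$. Otherwise it could be added to a largest laminar subfamily of $\mathcal I(T)$, giving $\alpha(T')>\alpha(T)$. It overlaps no member of $\mathcal I(T)$, so it is a node of $T$. By (3), the two trees have the same nodes.

Every Q-node of $T$ is a Q-node of $T'$, since $\mathcal I(T)\subseteq\mathcal I(T')$. By (3), $T'$ has no other Q-nodes. In both trees the children of a Q-node follow our numbering, up to reversal. So $\Pi(T)=\Pi(T')$, a contradiction. ∎

A *superlevel set* of $f:W\to\mathbb R\cup\{\pm\infty\}$ is a set $\{x:f(x)\ge t\}$. The next lemma tests all of them at once, without sorting.

**Lemma 6.** Given $T$ and $f$, in time $O(|W|)$ one can find a superlevel set of $f$ that fails to be an interval in some ordering of $\Pi(T)$, or report that there is none.

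*Proof.* Let $v$ maximize $f$. Say that $y$ *shields* $z$ if $y$ lies strictly between $v$ and $z$ in some ordering of $\Pi(T)$. If $y$ shields $z$ and $f(y)<f(z)$, then $\{x:f(x)\ge f(z)\}$ is the required set. If there is no such pair, then in every ordering each nonempty superlevel set contains $v$ and everything between $v$ and its other members. So it is an interval.

Let $\{v\}=N_0\subset N_1\subset\dots\subset N_h=W$ be the nodes containing $v$. Give the elements of $N_j\setminus N_{j-1}$ *level* $j$. Every node is an interval whose leaf order can be reversed in place. Hence, for distinct $y,z\ne v$, the element $y$ shields $z$ exactly in these cases:

1. $y$ has smaller level than $z$;
2. both have level $j$, and $N_j$ is a P-node;
3. both have level $j$, $N_j$ is a Q-node, and its child containing $y$ either contains $z$ or lies between $N_{j-1}$ and the child containing $z$.

Compute a maximizer of $f$ on every node and on every level. Then compute running maxima over the levels from $h$ downwards, and along each Q-node $N_j$ from both ends towards $N_{j-1}$. This takes time $O(|W|)$. Each $y$ can now be compared with all the elements it shields using at most two stored maxima. Including $y$ itself in such a maximum is harmless. ∎

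**Lemma 7.** Given $r$ functions on an $s$-element set $W$, in time $O(s(r+s))$ one can select at most $2s$ of their superlevel sets with the following property. Every ordering of $W$ that makes the selected sets intervals makes all the superlevel sets intervals.

*Proof.* Assume $s\geq2$, and start with the PQ-tree of all orderings. Process the functions in turn. While Lemma 6 finds a set for the current function, select that set and apply (BL1). If no ordering remains, stop, since the property then holds vacuously.

Each selection strictly shrinks $\Pi(T)$, so by Lemma 5 there are at most $2s-3$ selections. A function that has passed the test continues to pass it as $\Pi(T)$ shrinks. Lemma 6 is called at most $r+2s$ times. ∎

### 4.2 Proof of Theorem C

**Part 1.** Put all sets $N[v]$ into $\mathcal F$. Their total size is $n+m$. Compute layers from arbitrary roots. If (1) fails, then by Lemma 4 no ordering makes these sets intervals, and we are done.

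Otherwise define $f_v(u)=A_{vu}$ for $u\ne v$, and $f_v(v)=+\infty$. For each $i$, apply Lemma 7 on $W_i$ to the functions $f_v$ with $v\in L_i$, and add the selected sets to $\mathcal F$. A threshold $t\le0$ gives the set $W_i$, which is never selected. A threshold $t>0$ gives the ball $B(v,t)\subseteq N[v]\subseteq W_i$. So $\mathcal F$ consists of balls, and we record their centres. By (2), $|\mathcal F|\le7n$, and both the total size and the running time are $O(n+m)$.

Suppose $\pi$ makes all members of $\mathcal F$ intervals, and let $v\in L_i$ and $t>0$. By Lemma 7, $B(v,t)$ is an interval of $\pi|W_i$, hence of $\pi|N[v]$. Since $N[v]$ is an interval of $\pi$, so is $B(v,t)$. Balls with $t\le 0$ equal $V$. Thus $\pi$ is Robinson. Conversely, a Robinson ordering makes every ball an interval.

**Part 2.** Apply (BL2) to $\mathcal F$.

**Part 3.** Tucker [17] proved that if no ordering makes all members of a set family intervals, then some subfamily, restricted to some subset of the points, is one of the configurations below. Lindzey and McConnell [13] find such a configuration in linear time. In the table, $k\ge3$, and $\mathcal P_k$ consists of the pairs $\{i,i+1\}$ for $1\le i<k$.

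| Sets | Triple |
|---|---|
| $\mathcal P_k$ and $\{1,k\}$ | $1,2,3$ |
| $\mathcal P_k$, $\{0,1,\dots,k-1\}$ and $\{0\}\cup\{2,\dots,k\}$ | $0,1,k$ |
| $\mathcal P_k$ and $\{0\}\cup\{2,\dots,k-1\}$ | $0,1,k$ |
| $\{1,2\},\{3,4\},\{5,6\},\{2,4,6\}$ | $1,3,5$ |
| $\{1,2\},\{3,4\},\{1,2,3,4\},\{1,4,5\}$ | $2,3,5$ |

By inspection, any two points of the listed triple are joined by a chain of sets in which consecutive sets intersect and no set contains the third point. The triple and the chains can be found in linear time. For large configurations, follow the path or cycle formed by the two-element sets. For those of bounded size, use exhaustive search.

Apply this to $\mathcal F$. We obtain three vertices such that any two of them, $x$ and $y$, are joined by a chain of balls omitting the third, $z$. If a ball with centre $c$ omits $z$ and contains $u\ne c$, then $A_{cu}>A_{cz}$. So the step between $c$ and $u$ avoids $z$. Passing alternately through centres and intersection points of the chain gives a walk from $x$ to $y$, and deleting repetitions gives a path avoiding $z$. The three vertices therefore form a weighted asteroidal triple. ∎

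## 5. Circular seriation

**Proof of Theorem D.** Compute the layers. If (1) fails, reject, as Lemma 4 permits. Deleting a vertex $o$ from a cyclic order leaves a linear order on $V\setminus\{o\}$. A set is an arc exactly when whichever of the set and its complement omits $o$ is an interval of this linear order.

*Case 1: no window equals $V$.* Construct $\mathcal F$ as in Section 4.2. Suppose a cyclic order makes all its members arcs. For each $i$, cut the cycle at a vertex outside $W_i$. A subset of $W_i$ is then an arc exactly when it is an interval. So the argument of Part 1 shows that all balls centred in $L_i$ are arcs. It therefore suffices to apply the circular version of (BL2) to $\mathcal F$.

*Case 2: some window equals $V$.* Then $n^2=O(n+m)$ by (2). Fix any vertex $o$, and consider on $V\setminus\{o\}$ the $2n$ functions
$$x\mapsto\max\{f_v(x),f_v(o)\},\qquad x\mapsto\max\{-f_v(x),-f_v(o)\}\qquad(v\in V).$$
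Apart from $\emptyset$ and $V\setminus\{o\}$, the superlevel sets of the first kind are exactly the balls omitting $o$. Those of the second kind are exactly the complements of the balls containing $o$. Lemma 7 and (BL2) now solve the problem in time $O(n^2)$. ∎

## 6. Entries of both signs

We now prove Theorem E.

**Lower bound.** Take distinct positive numbers $a_1,\dots,a_{n-1}$. Put $A_{0i}=A_{i0}=-a_i$, and let all other entries be zero. The Robinson orderings are exactly those with vertex $0$ at one end and the $a_i$ increasing away from it. Finding one sorts the $a_i$, which needs $\Omega(n\log n)$ comparisons.

**Reduction to Robinsonian inputs.** An ordering can be verified in time $O(n+m)$. First bucket-sort all adjacency lists by position. Then check, in each row and on each side of the diagonal, that the positive entries occupy the nearest positions, the negative entries occupy the farthest positions, and the values are nonincreasing outwards.

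So it suffices to find a Robinson ordering within the time bound when one exists. On a general input we reject if the bound is exceeded or verification fails. Assume from now on that $A$ is Robinsonian.

**Refinement.** Store an ordered partition of $V$ in an array, with each class a segment. Suppose we are given the list of nonzero entries of row $w$ on a union of classes not containing $w$. To *refine by $w$* is to divide each of these classes according to the value of row $w$, with values decreasing away from the position of $w$. The listed vertices are swapped to the ends of their segments, and the unlisted remainder keeps the old class record.

Within a class, we sort the listed vertices by recursive three-way partition around the median, using linear-time selection [2] (compare [15]). Subproblem sizes at least halve, and equal values stay together. So a listed vertex moving from a class $C$ to a class $C'$ costs $O(1+\log(|C|/|C'|))$. For each vertex these logarithms telescope. Thus any sequence of refinements costs $O(n\log n)$ plus time linear in the total length of the lists.

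In particular, refining the unvisited vertices by each newly visited vertex computes an SFS ordering $\sigma$ in time $O(m+n\log n)$.

**Constructing the ordering.** Start again with the single class $V$, and process the vertices $v$ in reverse order of $\sigma$. If the class $C$ of $v$ is not a singleton, replace it by $(\{v\},C\setminus\{v\})$. Then refine until every class is a module.

Throughout, some Robinson ordering lists the classes in order. Refinement preserves this because rows are monotone. Splitting off $v$ preserves it by Corollary 3: the class $C$ is a module, and $v$ is its $\sigma$-last vertex because all later vertices are already singletons. So the final partition is a Robinson ordering.

To schedule the refinements, whenever a class $C$ is divided we list the nonzero entries joining different parts. For each $w\in C$ incident with such entries, we queue a refinement by $w$ of the union of the parts not containing $w$. That set remains a union of classes until the refinement is executed.

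When the queue is empty, every class $D$ is a module. Indeed, for $w\notin D$, consider the division that separated $w$ from $D$. Either row $w$ vanishes on $D$, or the refinement queued then has made it constant on $D$.

Each nonzero entry is queued once, so the refinements cost $O(m+n\log n)$ in total.

**Finding the entries between parts.** When a class is divided, choose a largest part $K$ and call the other parts *small*. A vertex belongs to a small part at most $\log_2n$ times. So we can afford $O(1)$ time for each vertex of each small part.

*Negative entries.* Keep cross-linked adjacency lists of the negative pairs that lie within a class. Scan the lists of all vertices in small parts, reporting and deleting the pairs that now join different parts. We must pay for the scanned pairs that remain inside a small part $D$.

Fix a Robinson ordering that lists the classes in order. Assign each such pair $xy$ to its endpoint $x$ farther from $K$. Then $A_{xu}\le A_{xy}<0$ for every $u\in K$, so at least $|K|$ pairs between $x$ and $K$ have just been deleted. Fewer than $|D|\le|K|$ pairs are assigned to $x$. The deleted pairs therefore pay for the remaining ones, and the total cost of scanning pairs is $O(m)$.

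*Positive entries.* The entrywise maximum $\max\{A,0\}$ is Robinsonian, so its windows satisfy (2). Every positive pair lies in a window. For each window, maintain the partition induced on it, using linked lists. Splitting off the small parts one at a time costs $O(1)$ per vertex, since a vertex lies in at most three windows.

Whenever a class of a window breaks into nonempty sets $Y$ and $Z$, inspect all pairs in $Y\times Z$. Report a positive pair if this is the first window containing it. Each pair in each window is inspected once, so the total cost is $O(n+m)$ by (2).

The whole algorithm runs in time $O(m+n\log n)$. ∎
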